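# Failure of Uplink–Downlink Duality and Approximate Capacity Regions of Broadcast Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian networks of mutually interfering broadcast channels are investigated. A single broadcast channel has the same capacity region as its dual uplink under a sum power constraint. It is shown that this principle fails once cells interfere, even for degrees of freedom (DoF). A nine-user network on four carriers is exhibited whose DoF region differs from that of its dual for all nonzero values of its gains. On a single carrier, the symmetric DoF of an interference channel with gains 0 and 1 can exceed that of its dual by an arbitrarily large factor. The same construction shows that the capacity of a wired multiple-unicast network can drop by an arbitrarily large factor when all edges are reversed. The single-carrier downlink is then analyzed directly. For any numbers of cells and users and arbitrary link strengths, its capacity region is determined to within $o(\log\mathrm{SNR})$ bits outside a small outage set of gains. For two cells, the gap does not depend on the link strengths.

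## I. Introduction

Liu and Erkip [1] modeled a macro cell and a femto cell as a two-user broadcast channel interfered by a point-to-point link. They kept one cross link and obtained exact or half-bit capacity results in several regimes. Their motivation was the fully connected channel and, beyond it, general heterogeneous downlinks. We call such a downlink a broadcast interference network (BIN).

The standard tool for a Gaussian downlink is duality. For one cell, reversing all links preserves the capacity region under a sum power constraint [2], [3]. With interference, duality (also called reciprocity) is known to hold approximately for the two-user interference channel [4] and for single-carrier one-to-many and many-to-one channels [5]. It also holds for cellular networks that treat inter-cell interference as noise [6], for some deterministic two-cell models [7], and for all linear deterministic networks under linear coding [8]. To our knowledge, whether it holds for arbitrary codes has been open.

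For wired networks, Dougherty and Zeger [9] and Riis [10] found solvable networks whose reversals are not solvable. Those results concern exact solvability rather than capacity. Baber *et al.* [11] asked the capacity question in terms of guessing numbers of digraphs.

We first settle these questions in the negative. Theorem 1 gives a small counterexample that depends only on which links are present. Theorem 2 shows that duality does not hold within any constant factor. The reason is that one transmitter can choose any joint distribution for the parts of its signal, including one that violates Ingleton's inequality [12]. In the dual network, that signal is replaced by a sum of independent signals, and we show that such sums obey a form of the inequality.

The violating distribution is the four-atom example of [13]. Chan and Grant [14] used Ingleton violations to separate linear from nonlinear network codes. Kaced [15] proved the related fact that information inequalities are not closed under polymatroid duality. Our amplification follows the idea of the lexicographic products in [16], and the connection with index coding is that of [17].

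Since a downlink cannot in general be solved through its uplink, we next treat it directly. Earlier approximations of large networks with arbitrary link strengths require symmetry [18], a special pattern of strengths [19], or weak interference [6], [20]. Fritschek and Wunder [21] approximated the sum capacity of a symmetric two-cell uplink outside an outage set, a form of result used earlier in [22]. Theorem 3 approximates the whole capacity region of every single-carrier BIN in this sense. For the fully connected channel of [1], the gap is constant. The proof combines Marton coding [23], monomial interference alignment [24], [25], and Kaufman's energy argument for Marstrand's projection theorem [26].

Section II gives the model. Sections III and IV contain the counterexamples, Section V contains the capacity approximation, and Section VI concludes.

*Notation:* Logarithms are binary, and $[x]^+=\max\{x,0\}$ acts entrywise. A *polymatroid* is a nondecreasing submodular set function $f$ with $f(\emptyset)=0$. We write $f(S|T)=f(S\cup T)-f(T)$, and $f(\cdot|T)$ is again a polymatroid. We say that $T$ *spans* $S$ if $f(S|T)=0$; in that case $f(U|S)\ge f(U|T)$ for every $U$. Sets $E_k$ are *independent* if $f(\bigcup_k E_k)=\sum_k f(E_k)$. We write $E_T=\bigcup_{k\in T}E_k$, omit the subscript for the whole family, and treat a set of elements as one element when convenient.

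## II. Channel Model

A BIN has $G$ base stations and $K$ users. User $j$ wants an independent message from base station $i(j)$, and $\mathcal K_i=\{j:i(j)=i\}$. Every node has one antenna, and there are $L$ real carriers. User $j$ receives
$$Y_j=\sum_{i}H_{ji}X_i+Z_j ,$$
where $H_{ji}$ is a fixed diagonal $L\times L$ matrix known to all nodes, $Z_j$ is standard Gaussian, and each input has average power at most $P$. Achievable rates and the capacity region $\mathcal C$ are defined as usual, with vanishing average error probability. The block length is denoted by $\nu$.

**Definition 1.** In the *dual* network, user $j$ transmits with power $P$. Base station $i$ receives $\sum_jH_{ji}X_j+Z_i$ and decodes the messages of $\mathcal K_i$.

**Definition 2.** A DoF tuple $d$ is *achievable* if there are achievable rates $R(P)$ with $R(P)/(\frac12\log P)\to d$. The symmetric DoF $d_{\rm sym}$ is the supremum of those $\delta$ for which $(\delta,\dots,\delta)$ is achievable.

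Individual and sum power constraints give the same DoF. With one user per cell, a BIN and its dual are both interference channels, so either may be called the downlink.

We use one standard fact repeatedly. For independent random vectors $X_s$ and independent Gaussian noise $Z$, the multiple-access rank function
$$f(S)=I\Big(X_S;\sum_{s\in S}X_s+Z\Big)\tag{1}$$
is a polymatroid. For disjoint $S$ and $T$, it satisfies $f(S|T)=I(X_S;\sum_{s\in S\cup T}X_s+Z)$.

## III. Failure of Duality on Four Carriers

Consider transmitter–receiver pairs $0,1,\dots,8$ on carriers $1,2,3,4$. The sets of carriers $A_r$ and $B_r$ are listed below. The last row is used in the proof, with $\tau_0=\frac34\log 3-\frac12<0.7$.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $A_r$ | 12 | 14 | 23 | 3 | 4 | 12 | 4 | 3 |
| $B_r$ | $\emptyset$ | $\emptyset$ | $\emptyset$ | 1 | 2 | 34 | 123 | 124 |
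| $t_r$ | 3/2 | 3/2 | 3/2 | $\tau_0$ | $\tau_0$ | 0 | 0 | 0 |

Receiver 0 hears transmitter 0 on all carriers. Receiver $r\ge1$ hears transmitter $r$ on $A_r$ and transmitter 0 on $A_r\cup B_r$. There are no other links.

**Theorem 1.** *For any nonzero gains on these links, the network achieves a DoF tuple with*
$$3d_0+\sum_{r=1}^8d_r=\tfrac{29}{2}-\tfrac32\log3>12.12 ,$$
*whereas every DoF tuple achievable in its dual satisfies $3d_0+\sum_{r=1}^8d_r\le12$.*

**Remark 1.** This is a one-to-many channel, and its dual is many-to-one. The reciprocity of [5] therefore does not extend from one carrier to four.

### A. Proof of Theorem 1

The converse rests on the following lemma.

**Lemma 1.** *Let $f$ be a polymatroid on $E_1,\dots,E_4,V_1,\dots,V_8$. Suppose that the $E_k$ are independent and that $E_{A_r\cup B_r}$ spans $V_r$ for each $r$. Then*
$$3f(E|V)\le\sum_{r=1}^8\ell_r,\qquad\text{where } \ell_r=f(E_{A_r}|V_r,E_{B_r}).$$

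*Proof:* Put $e(T)=f(E_T)$ and $\varphi(T)=f(E_T|V)$. The hypotheses give
$$f(V_r|E_{B_r})=e(A_r)-\ell_r.\tag{2}$$
Suppose that $E_T$ spans $S$, $T'\subseteq T$ and $k\notin T$. Then $f(E_k|S,E_{T'})=f(E_k|E_{T'})=f(E_k)$ by independence, so
$$f(S|E_{T'},E_k)=f(S|E_{T'}).\tag{3}$$

Since $E_{123}$ spans $V_1,V_3,V_4$,
$$f(V_1,V_3,V_4)=e(123)-f(E_{123}|V_1,V_3,V_4)\le e(123)-\varphi(123).$$
Likewise, $f(V_1,V_2,V_5)\le e(124)-\varphi(124)$. Submodularity and monotonicity now give
$$f(V_1)+f(V_2,V_3,V_4,V_5)\le e(123)+e(124)-\varphi(123)-\varphi(124).\tag{4}$$

To bound the left side from below, we apply (3) three times:
$$\begin{aligned}
f(V_2,V_4)&\ge f(V_2)+f(V_4|E_{14})=f(V_2)+f(V_4|E_1),\\
f(V_3,V_5)&\ge f(V_3)+f(V_5|E_{23})=f(V_3)+f(V_5|E_2),\\
f(V_3,V_5|V_2,V_4)&\ge f(V_3,V_5|E_{134})=f(V_3,V_5|E_{34})\\
&\ge f(V_3,V_5)+\varphi(34)-e(34).
\end{aligned}$$
By (2), the left side of (4) is therefore at least $\sum_{r\le5}(e(A_r)-\ell_r)+\varphi(34)-e(34)$. Both $\sum_{r\le5}e(A_r)$ and $e(123)+e(124)+e(34)$ equal $2e(1234)$. Hence
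$$\varphi(34)+\varphi(123)+\varphi(124)\le\sum_{r\le5}\ell_r .$$
Finally, $\varphi(1234)\le\varphi(B_r)+\ell_r$ for $r=6,7,8$. Adding these three inequalities proves the lemma. ∎

*Converse for the dual.* Consider a reliable code for the dual network. Let $V_r$ be the contribution of transmitter $r$ at receiver 0. It is supported on the carriers $A_r\cup B_r$. Let $E_k$ be an independent auxiliary signal that is i.i.d. $\mathcal N(0,P)$ on carrier $k$ and zero elsewhere.

Form (1) for these twelve vectors and divide by $\frac\nu2\log P$. Let $f$ be a subsequential limit as $\nu\to\infty$ and then $P\to\infty$. We have $f(E_T)=|T|$. By the power constraint, $E_{A_r\cup B_r}$ spans $V_r$. Thus Lemma 1 applies.

Fano's inequality at receiver 0 gives $d_0\le4-f(V)=f(E|V)$. Receiver $r$ observes the part of $V_r$ on $A_r$, rescaled by fixed constants, in noise. Such rescaling changes mutual information by $O(\nu)$. Therefore
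$$d_r\le f(V_r|E_{B_r})=|A_r|-\ell_r.$$
Lemma 1 yields $3d_0+\sum_rd_r\le\sum_r|A_r|=12$.

*Achievability.* Let $\xi_3,\xi_4$ be independent fair bits, and put
$$\xi_1=\max(\xi_3,\xi_4),\qquad \xi_2=\min(\xi_3,\xi_4).\tag{5}$$
Then $H(\xi_1,\dots,\xi_4)=2$ and $H(\xi_{A_r}|\xi_{B_r})=t_r$.

In each channel use, transmitter 0 draws $M=\lfloor\frac12\log P\rfloor-1$ independent copies of $\xi$. On carrier $k$, it sends the integer whose binary digits are the $M$ copies of $\xi_k$. Transmitter $r$ uses independent $\mathcal N(0,P/2)$ inputs on $A_r$. Codebooks drawn i.i.d. from these distributions achieve the rates $I(X_j;Y_j)$.

An integer observed through a fixed nonzero gain in unit noise has bounded conditional entropy. Hence $I(X_0;Y_0)=2M-O(1)$, and
$$I(X_r;Y_r)\ge|A_r|M-H(X_{0,A_r}|Y_{r,B_r})-O(1)\ge(|A_r|-t_r)M-O(1).$$
So $d_0=2$ and $d_r=|A_r|-t_r$ are achievable. Since $\sum_rt_r=\frac72+\frac32\log3$, the theorem follows. ∎

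## IV. Unbounded Failure of Duality on One Carrier

In this section $L=1$, each cell has one user, and the gain matrix $H$ has entries in $\{0,1\}$ with unit diagonal. The dual has gain matrix $H^{\mathsf T}$.

**Theorem 2.** *For every $\Gamma$, there is such a matrix $H$ with*
$$d_{\rm sym}(H)\ge\Gamma\, d_{\rm sym}(H^{\mathsf T}).$$

**Remark 2.** The proof amplifies Theorem 1 twice. We first make the advantage of one nonlinear transmitter arbitrarily large. We then nest many such transmitters, so that the dual cannot compensate by lowering all rates by a constant factor.

### A. Proof of Theorem 2

**Definition 3.** A *dependency system* consists of finitely many coordinates $k$ with weights $c_k>0$, and a set of rules $r=(a,B)$. Here $B$ is a set of coordinates and $a\notin B$ is a coordinate.

The system *has rate* $\rho$ if, for every sufficiently large real $n$, there is a set of at least $2^{\rho n}$ words $x$ such that $x_k$ takes at most $2^{c_kn}$ values and $x_a$ is a function of $x_B$ for every rule.

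The system is *$\gamma$-bounded* if $f(E|V)\le\gamma$ for every polymatroid on elements $E_k,V_r$ satisfying the following conditions.

- (D1) The $E_k$ are independent, and $f(E_k)\le c_k$.
- (D2) For every rule $r=(a,B)$, the set $E_{B\cup\{a\}}$ spans $V_r$.
- (D3) For every rule $r=(a,B)$, the set $V_r\cup E_B$ spans $E_a$.

**Lemma 2.** *Some dependency system has rate $1.99$ and is $\frac{59}{30}$-bounded.*

*Proof:* See Appendix A. ∎

**Lemma 3.** *Given systems with parameters $(\rho,\gamma)$ and $(\rho',\gamma')$, there is one with parameters $(\rho\rho',\gamma\gamma')$.*

*Proof:* See Appendix B. ∎

Since $1.99>59/30$, these lemmas make $\rho/\gamma$ arbitrarily large. We next turn a dependency system into a network.

**Definition 4.** A positive tuple $d$ is *additive* for $H$ if there is a constant $C$ such that, for every sufficiently large real $n$, there are sets $\mathcal X_j$ of integers in $[0,C2^n]$ with two properties. First, $|\mathcal X_j|\ge2^{d_jn}$. Second, for inputs $x_i\in\mathcal X_i$, each $x_j$ is a function of $\sum_iH_{ji}x_i$.

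Let $\beta(H,d)$ be the minimum of $f(\text{all users})$ over polymatroids on the users that satisfy the decoding constraints of the dual:
$$f\big(j\,\big|\,\{i\ne j:H_{ij}=1\}\big)\ge d_j\quad\text{for all }j.\tag{6}$$

**Lemma 4.** *If a $\gamma$-bounded system has rate $\rho$, then the supremum of $\beta(H,d)$ over all $H$ and all additive $d$ is at least $\rho/\gamma$.*

*Proof:* Rescale the weights so that $\sum_kc_k=1$. This does not change $\rho/\gamma$. Given an additive pair $(H,d)$, we construct a new pair $(H',d')$.

*Construction.* The new network has a user 0 with rate $\rho$. For each coordinate $k$, it has a copy $E_k$ of $H$ at *position* $k$. For each rule $r=(a,B)$, it has a copy $V_r$ of $H$ at position $a$. A copy at position $k$ is assigned the rates $c_kd$. Besides the links inside each copy, we add the following.

- Every receiver of $E_k$ hears every transmitter of every copy whose position is not $k$.
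- Every receiver of $V_{(a,B)}$ hears transmitter 0 and every transmitter of $E_k$ with $k\notin B\cup\{a\}$.

Receiver 0 hears only its own transmitter.

*The new tuple is additive.* Write integers in a mixed radix with one digit per coordinate. The $k$th base is $\lceil C'2^{c_kn}\rceil$, with $C'$ large enough that no carries occur. The product of the bases is $O(2^n)$.

User 0 sends a word of the dependency system, with its $k$th symbol in digit $k$. A copy at position $k$ uses the sets of Definition 4, with parameter $c_kn$, in digit $k$.

A receiver of $E_k$ finds only the signals of its own copy in digit $k$. A receiver of $V_{(a,B)}$ reads $x_B$ from the digits in $B$, computes $x_a$, and subtracts it from digit $a$. It is then left with the signals of its own copy. Every receiver therefore decodes.

*Constraints in the dual.* Let $f$ satisfy (6) for $(H',d')$, and put $\beta=\beta(H,d)$. In the dual, all receivers of a given copy hear the same outside transmitters. Conditioning on those transmitters and applying the definition of $\beta$ to the copy gives
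$$f\big(E_k\,\big|\,E_{-k},\{V_{(a,B)}:k\notin B\cup\{a\}\}\big)\ge\beta c_k,\qquad f(V_{(a,B)}|E_{-a})\ge\beta c_a,\tag{7}$$
where $E_{-k}=\bigcup_{l\ne k}E_l$. Receiver 0 gives
$$f(0|V)\ge\rho.\tag{8}$$
By the chain rule and (7), $f(E)\ge\beta$. Hence $\beta(H',d')\ge\beta(H,d)$.

*Iteration.* Start from one user with rate 1 and repeat the construction. The values of $\beta$ do not decrease. If they are unbounded, we are done. Otherwise let $\beta$ be their limit.

At each stage, restrict an optimal polymatroid to the fixed finite set of groups $\{0,E_k,V_r\}$. A subsequential limit $f$ satisfies (7), (8) and $f(\text{all})=\beta$. We check that $f/\beta$ satisfies (D1)–(D3).

The chain rule bound $f(E)\ge\beta$ is now tight in every order. Thus the $E_k$ are independent, with $f(E_k)=\beta c_k$.

Fix $r=(a,B)$ and put $T=B\cup\{a\}$. The first part of (7) gives $f(E|E_T,V_r)\ge\beta\sum_{k\notin T}c_k$. Hence $f(E_T,V_r)\le f(E_T)$, which is (D2).

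The second part of (7) gives $f(V_r,E_B)\ge f(E_B)+\beta c_a=f(E_T,V_r)$, which is (D3).

Consequently,
$$\rho\le f(0|V)\le\beta-f(V)=f(E|V)\le\beta\gamma .\qquad∎$$

*Proof of Theorem 2:* By Lemmas 2–4, there is an additive pair with $\beta(H,d)\ge2\Gamma$.

We first equalize the rates. Let $\delta=\min_jd_j$, and replace user $j$ by $m_j=\lfloor d_j/\delta\rfloor$ users. They hear one another and inherit all links of $j$. Use $\prod_jm_j$ digits of equal size, each carrying the old code, and let the replacements of $j$ take turns in these digits. This shows that $(\delta,\dots,\delta)$ is additive.

Summing (6) over the replacements of $j$ with the chain rule recovers the old constraint with rate $m_j\delta\ge d_j/2$. The new network, again called $H$, therefore satisfies $\beta(H,(\delta,\dots,\delta))\ge\Gamma$.

In the Gaussian network, take inputs uniform on the sets $\mathcal X_j$, with $C2^n=\sqrt P$. The noiseless output of receiver $j$ is an integer that determines $X_j$. Hence $I(X_j;Y_j)\ge\delta n-O(1)$, and $d_{\rm sym}(H)\ge\delta$.

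Suppose that the dual achieves the symmetric DoF $\delta'>0$. Form (1) from its codewords, divide by $\frac\nu2\log P$, and pass to a limit. The power constraint gives $f(\text{all})\le1$. Fano's inequality gives (6) with $d_j=\delta'$. Rescaling $f$ by $\delta/\delta'$ shows that $\delta/\delta'\ge\Gamma$. ∎

### B. Consequences

Associate with $H$ the index coding problem in which receiver $j$ knows message $i$ exactly when $H_{ji}=0$. It is a wired multiple-unicast network with one bottleneck edge. Reversing all edges, and exchanging each source with its sink, gives the network of $H^{\mathsf T}$.

**Corollary 1.** *Reversal can reduce the symmetric capacity of an index coding problem, and hence of a wired multiple-unicast network, by an arbitrarily large factor.*

*Proof:* Take $H$ and $\delta$ from the last proof. Broadcasting $\sum_ix_i$ achieves the symmetric rate $\delta$ with zero error.

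Now take any code for $H^{\mathsf T}$, with messages $W$ and broadcast word $X$. The function $f(S)=I(W_S;X|W_{S^c})$ is a polymatroid bounded by the length of $X$. By Fano's inequality, it satisfies (6) in the limit, with the code's rates. The symmetric rate is therefore at most $\delta/\Gamma$. ∎

The asymptotic guessing number of a digraph is its number of vertices minus its broadcast rate [27]. Corollary 1 thus gives an irreversible guessing game, answering the question in [11].

**Corollary 2.** *There is a one-to-many channel on 99 carriers whose sum DoF exceeds that of its dual for all nonzero gains on its links.*

*Proof:* Use the system of Appendix A, and give coordinate $k$ a block of $10c_k$ carriers. User 0 has a direct link on all carriers. For each rule $(a,B)$, add $\Lambda$ users with a direct link on block $a$, whose receivers hear transmitter 0 on the blocks $B\cup\{a\}$.

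Let transmitter 0 send words of the dependency system. The achievability calculation of Theorem 1 gives sum DoF at least $19.9+\Lambda\sum_r10c_a$.

In the dual, keep one user of largest DoF $d_r$ for each rule. The converse of Theorem 1 gives a polymatroid satisfying (D1) and (D2) with weights $10c_k$. It also gives $d_0\le f(E|V)$ and $d_r\le10c_a-\ell_r$, where $\ell_r=f(E_a|V_r,E_B)$.

Maximizing $f(E|V)$ over these polymatroids, subject to $\sum_r\ell_r\le\eta$, is a linear program. Its value is concave and piecewise linear in $\eta$, and is at most $59/3$ at $\eta=0$. It is therefore at most $59/3+\Lambda\eta$ when $\Lambda$ is large enough. The sum DoF of the dual is then at most $59/3+\Lambda\sum_r10c_a$. ∎

## V. Approximate Capacity Region of the Single-Carrier Downlink

Let $L=1$, with arbitrary numbers of cells and users. Absorb the power into the gains $g_{ji}$, so that $P=1$. Put $n_{ji}=\log|g_{ji}|\in[-\infty,\infty)$, and write $g_j$ and $n_j$ for the direct link of user $j$.

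**Definition 5.** A *profile* for base station $i$ is a measurable function $x_i:\mathbb R\to[0,1]$ that vanishes at negative arguments, with $x_i(-\infty)=0$. Given profiles, define
$$s_j(u)=\max_{i\ne i(j)}x_i(n_{ji}-u),\qquad \bar x_i(t)=\int_0^tx_i,\qquad \bar y_j(u)=\int_0^{[u]^+}(1-s_j).$$
An empty maximum is zero. Let $\mathcal R$ be the set of non-negative rate tuples for which some profiles satisfy
$$\sum_{j\in A}R_j\le F_A(t):=\bar x_i(t)+\sum_{j\in A}\bar y_j(n_j-t)\tag{9}$$
for all $i$, all $A\subseteq\mathcal K_i$ and all $t\ge0$.

**Theorem 3.** *There is a constant $c$, depending only on $G$ and $K$, for which the following hold.*

*(a) For all gains, $R\in\mathcal C$ implies $[R-1]^+\in\mathcal R$.*

*(b) Let $n\ge2$ be an integer and $0<\epsilon<1$. Let $g_{ji}=h_{ji}\tilde g_{ji}$, where the nominal gains satisfy $|\tilde g_{ji}|\le2^{n-1}$ and the $h_{ji}$ are independent and uniform on $[1,2]$. Let $m$ be the number of nonzero cross gains. With probability at least $1-\epsilon$, every $R\in\mathcal R$ satisfies $[R-\Gamma]^+\in\mathcal C$, where*
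$$\Gamma=c\,n^{1-1/(m+3)}\log(2/\epsilon).$$

*(c) If $G=2$, then (b) holds with $\Gamma=c\log(2/\epsilon)$, even when the factors $h_{ji}$ of the cross links are fixed arbitrarily.*

**Remark 3.** The value $x_i(t)$ is the fraction of the $t$th signal level, counted from the top, that base station $i$ occupies. The value $1-s_j(u)$ is the fraction left free at height $u$ above the noise of user $j$. For integer $n_{ji}$, averaging over unit intervals turns (9) into a finite linear program.

**Remark 4.** The gains are fixed and known during communication. The randomness in (b) only measures the outage set. Such a set is unavoidable, since rational gains can lose DoF [28].

**Remark 5.** With one user per cell and all $n_j\ge0$, the region has a symmetric description in terms of functions $x_i,y_j:[0,\infty)\to[0,1]$. It requires $x_i(t)+y_j(u)\le1$ whenever $i\ne j$ and $t+u=n_{ji}$, and $R_j\le\int_0^tx_j+\int_0^uy_j$ whenever $t+u=n_j$. Transposition exchanges $x$ and $y$. Approximate duality thus holds for generic interference channels on one carrier, in contrast with Theorems 1 and 2.

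### A. Proof of Theorem 3

Constants in $O(\cdot)$ depend only on $G$ and $K$.

*Outer bound.* For a random vector $X\in\mathbb R^\nu$, let $\Phi_X(t)=I(X;2^tX+Z)/\nu$. This function is nondecreasing. It is also 1-Lipschitz, because $h(2^{t+v}X+Z)\le\nu v+h(2^tX+Z)$ for $v\ge0$. For independent $X$ and $X'$, the difference
$$\Phi_{X+X'}(t)-\Phi_X(t)=I\big(X';2^t(X+X')+Z\big)/\nu$$
is nondecreasing by data processing.

Given a code, set $x_i=\Phi_{X_i}'$ on $[0,\infty)$. Let $S_j=\sum_{i\ne i(j)}g_{ji}X_i$ be the interference at user $j$. The last property gives
$$\Phi_{S_j}'(-u)\ge s_j(u)\quad\text{for almost every }u.\tag{10}$$

Fix $i$, $A$ and $t$, and give every user in $A$ the signal $T=2^tX_i+\tilde Z$, with fresh noise $\tilde Z$. Fano's inequality and independence of the messages give
$$\nu\sum_{j\in A}R_j-o(\nu)\le I(X_i;T)+\sum_{j\in A}I(X_i;Y_j|T).$$
The first term is at most $\nu(\frac12+\bar x_i(t))$.

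For the remaining terms, $Y_j-g_j2^{-t}T$ has the law of $S_j+2^vZ$, where $v=\frac12\log(1+4^{n_j-t})\le[n_j-t]^++\frac12$. By (10),
$$\begin{aligned}I(X_i;Y_j|T)&\le h(S_j+2^vZ)-h(S_j+Z)\\&=\nu\int_0^v\big(1-\Phi'_{S_j}(-u)\big)\,du\le\nu\big(\bar y_j(n_j-t)+\tfrac12\big).\end{aligned}$$
So (9) holds up to $(|A|+1)/2+o(1)$.

Take a weak-* limit of the profiles as $\nu\to\infty$. Each $\bar x_i(t)$ is continuous under this limit, and each $\bar y_j(u)$ is upper semicontinuous. Since $(|A|+1)/2\le|A|$ for nonempty $A$, part (a) follows.

*Inner bound.* We use independent, finite-valued inputs with $|X_i|\le1$. A *frame* for user $j$ consists of a box $\mathcal B_j=\prod_{k=1}^{J_j}\{0,\dots,q_k-1\}$ and a linear map $\theta_j:\mathbb Z^{J_j}\to\mathbb R$, such that $S_j$ always lies within distance 2 of $\theta_j(\mathcal B_j)$. Define
$$\kappa_j(z)=\#\{\delta\in\mathcal B_j-\mathcal B_j:|z-\theta_j(\delta)|\le1\},$$
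$$M_j(w)=\#\{\delta\in\mathcal B_j-\mathcal B_j:|\theta_j(\delta)|\le w\}.$$
Let $X_i'$ denote an independent copy of $X_i$.

**Lemma 5.** *There is an absolute constant $c_0$ such that $R$ is achievable whenever*
$$\sum_{j\in A}(R_j+J_j+c_0)<-\log Q_A,\qquad Q_A=\mathbb E\prod_{j\in A}\kappa_j\big(g_j(X_i-X_i')\big),$$
*for every $i$ and every nonempty set $A\subseteq\mathcal K_i$ of users with positive rates.*

*Proof:* See Appendix C. ∎

**Lemma 6.** *With probability at least $1-\epsilon/2$ over the cross gains, the following holds for some $\Delta=O(n^{1-1/(m+3)}\log(2/\epsilon))$ with $\Delta\ge1$. For all profiles, there are inputs and frames, not depending on the direct gains, such that $J_j\le\Delta$ and*
$$\Pr\big(|X_i-X_i'|\le2^{-t}\big)\le2^{\Delta-\bar x_i(t)},\qquad M_j(2^u)\le2^{\Delta+u-\bar y_j(u)}\tag{11}$$
*for all $0\le t\le n$ and $u\ge0$.*

*Proof:* See Appendix D. ∎

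Fix cross gains as in Lemma 6. From now on, evaluate (9) with the nominal direct gains. This changes $\mathcal R$ by at most one bit per user.

For $|z|=w$, each $\delta$ contributes to $\kappa_j(hz)$ on an interval of values of $h$ of length at most $2/w$. Hence
$$\int_1^2\kappa_j(hz)\,dh\le M_j(2w+1)\min\{1,2/w\}.\tag{12}$$

Divide the values of $|X_i-X_i'|$ into shells $(2^{-t-1},2^{-t}]$, $t=0,\dots,n$. Extend the first shell up to 2 and the last down to 0 inclusive. By (11), shell $t$ has probability at most $2^{\Delta-\bar x_i(t)}$. On that shell, (11) and (12) bound the average of the $j$th factor of $Q_A$ by $2^{O(\Delta)-\bar y_j(n_j-t)}$. The direct gains are independent, so
$$\mathbb E_hQ_A\le2^{O(\Delta)}\sum_{t=0}^n2^{-F_A(t)}.\tag{13}$$

The region $\mathcal R$ contains at most $(n+1)^K$ integer points. Choose profiles for each point, and apply Markov's inequality to (13) for each point and each $A$. With probability at least $1-\epsilon/2$, all of them satisfy
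$$-\log Q_A\ge\sum_{j\in A}R_j-O\big(\Delta+\log(n/\epsilon)\big).$$
Lemma 5 now proves part (b). Part (c) is proved in Appendix E. ∎

## VI. Conclusion

We have shown that uplink–downlink duality is not a general property of Gaussian networks. It fails for all nonzero gains in a four-carrier network, and it fails by unbounded factors in single-carrier and wired networks. We have also approximated the capacity region of the general single-carrier downlink outside an outage set. The smallest number of carriers on which duality fails for generic gains is not determined here, and neither is the best gap in Theorem 3(b).

## Appendix A: Proof of Lemma 2

Take coordinates $1,\dots,4$ of weight 1. For $r=1,\dots,5$, add a coordinate $e_r$, of weight $1.5$ if $r\le3$ and $0.7$ otherwise. The added weights sum to $5.9$, and each is at least $t_r$.

For $r\le5$, impose the rule $(e_r,A_r\cup B_r)$ and the rules $(a,B_r\cup\{e_r\})$ for $a\in A_r$. For $r\ge6$, impose the rules $(a,B_r)$ for $a\in A_r$.

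*Rate.* Let $(x_1,\dots,x_4)$ range over the sequences of length $4\lfloor n/4\rfloor$ in which the four outcomes of (5) occur equally often. There are $2^{2n-O(\log n)}$ such sequences. By the bound on conditional type classes, at most $2^{t_rn}$ values of $x_{A_r}$ are compatible with a given $x_{B_r}$. Let $x_{e_r}$ be the index of $x_{A_r}$ among them. All rules hold, so the system has rate $1.99$.

*Bound.* Let $f$ satisfy (D1)–(D3). Merge the elements belonging to the rules for index $r$ into one element $V_r$. Put $E_{e_r}=\emptyset$ for $r\ge6$. On subsets $S$ of $\{E_1,\dots,E_4,V_1,\dots,V_8\}$, define
$$f'(S)=f(S)-\sum_{r:V_r\in S}f(E_{e_r}).$$

This function is submodular. To see that it is nondecreasing, suppose that $r\le5$ and $V_r\notin S$. Then $E_{-e_r}$ spans $S$, so
$$f(V_r|S)\ge f(V_r|E_{-e_r})=f(E_{e_r}).$$
The equality uses the rule $(e_r,A_r\cup B_r)$ and independence.

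By (D2), $f(V_r|E_{A_r\cup B_r})\le f(E_{e_r})$. Thus $E_{A_r\cup B_r}$ spans $V_r$ under $f'$. By (D3),
$$f'(E_{A_r}|V_r,E_{B_r})=f(E_{A_r}|V_r,E_{B_r})\le f(E_{e_r}),$$
and $f'(E_{1234}|V)=f(E_{1234}|V)=f(E|V)$. Lemma 1, applied to $f'$, gives $3f(E|V)\le5.9$. ∎

## Appendix B: Proof of Lemma 3

The new coordinates are the pairs $(k,l)$, with weights $c_kc_l'$. The pairs with first entry $k$ form *cluster* $k$. Inside each cluster, impose the rules of the second system; call these the inner rules. For each rule $(a,B)$ of the first system, add rules requiring every coordinate of cluster $a$ to be determined by the clusters in $B$.

*Rate.* Take the words of the first system with parameter $\rho'n$. Their $k$th symbol has at most $2^{c_k\rho'n}$ values. Encode it injectively as a word of the second system with parameter $c_kn$. The resulting words satisfy all rules, and there are at least $2^{\rho\rho'n}$ of them.

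*Bound.* Let $f$ satisfy (D1)–(D3). Let $\hat E_k$ collect the elements of cluster $k$, and let $U_k$ collect the elements of its inner rules. Boundedness of the second system gives $f(\hat E_k|U_k)\le c_k\gamma'$.

Put $\hat f=f(\cdot|U)$. Since $\hat E_k$ spans $U_k$,
$$\hat f(\hat E)=f(\hat E)-f(U)\ge\sum_k\big(f(\hat E_k)-f(U_k)\big)=\sum_kf(\hat E_k|U_k)\ge\sum_k\hat f(\hat E_k).$$
The clusters are therefore independent under $\hat f$, and $\hat f(\hat E_k)\le c_k\gamma'$.

Merge the elements arising from each rule $r$ of the first system into $\hat V_r$. Conditioning preserves spanning, so $\hat f/\gamma'$ satisfies (D1)–(D3) for the first system. Hence $f(E|V)=\hat f(\hat E|\hat V)\le\gamma\gamma'$. ∎

## Appendix C: Proof of Lemma 5

Let the $\omega_j$ be uniform on $\mathcal B_j$, independent of one another and of the inputs. Set
$$U_j=\lfloor g_jX_{i(j)}+\theta_j(\omega_j)\rfloor .$$
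Let $\hat Y_j$ be $Y_j$, clipped to an interval containing all noiseless outputs and rounded down.

Each base station uses Marton coding with the auxiliaries $U_j$ of its users of positive rate. It draws its input from the conditional law given those auxiliaries. The random codes of different cells are independent, and their laws are invariant under permutations of time. The sequences of different cells are therefore jointly typical for the product distribution with high probability. Codewords of wrong messages are independent of the output. The multivariate covering lemma and the packing lemma [29, Chs. 3 and 8] then show that it suffices to have
$$\sum_{j\in A}R_j<H(U_A)-\sum_{j\in A}H(U_j|\hat Y_j)\tag{14}$$
for all the sets $A$ in the statement.

Let $U_A'$ be an independent copy of $U_A$. Each value of $\omega_j'-\omega_j$ has probability at most $1/|\mathcal B_j|$. Given $X_i$ and $X_i'$, the events $U_j=U_j'$ are independent, and each has probability at most $\kappa_j(g_j(X_i-X_i'))/|\mathcal B_j|$. Therefore
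$$H(U_A)\ge-\log\Pr(U_A=U_A')\ge\sum_{j\in A}\log|\mathcal B_j|-\log Q_A.$$

Next choose $a_j\in\mathcal B_j$ with $|S_j-\theta_j(a_j)|\le2$. The integer $U_j$ lies within $4+|Z_j|$ of $\hat Y_j+\theta_j(\omega_j-a_j)$. Hence
$$H(U_j|\hat Y_j)\le\log|\mathcal B_j-\mathcal B_j|+c_0\le\log|\mathcal B_j|+J_j+c_0.$$
Substituting both bounds into (14) proves the lemma. ∎

## Appendix D: Proof of Lemma 6

Put
$$N=\lceil n^{1/(m+3)}\rceil,\qquad W=N^{m+1},\qquad J=(N+1)^m(n/W+1),$$
and let $\Delta_0=n^{1-1/(m+3)}\log(2/\epsilon)$. Each of $W$, $J$, $n/N$ and $\log n$ is $O(\Delta_0)$. For $p\in\{0,\dots,N\}^m$, let $\mu_p$ be the monomial in the nonzero cross gains with exponent vector $p$.

*Step 1: Separation of polynomials.* We claim that, with probability at least $1-\epsilon/2$,
$$\Big|\sum_pz_p\mu_p\Big|\ge2^{-O(\Delta_0)}\max_{p:z_p\ne0}|\mu_p|\tag{15}$$
for all nonzero coefficient vectors with entries in $2^{-N}\mathbb Z\cap[-G,G]$. This is immediate if $m=0$, so assume $m\ge1$.

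Consider a univariate polynomial $\pi$ of degree at most $N$, with leading coefficient $a$, roots $\zeta_k$ and largest coefficient magnitude $\|\pi\|$. Then $\|\pi\|\le2^N|a|\prod_k\max(1,|\zeta_k|)$. If $h\in[1,2]$ is at distance at least $\sigma\le1$ from all roots, then $|h-\zeta_k|\ge\frac\sigma4\max(1,|\zeta_k|)$. Thus $|\pi(h)|\ge(\sigma/8)^N\|\pi\|$ except with probability $2N\sigma$.

For $m$ variables, substitute one variable at a time. This gives $|\pi(h)|\ge(\sigma/8)^{mN}\|\pi\|$ except with probability $2mN\sigma$.

Apply this bound to the sum in (15), viewed as a polynomial in the factors $h_{ji}$. Its largest coefficient has magnitude at least $2^{-N-mN}\max_{z_p\neq0}|\mu_p|$. There are $2^{O(N^{m+1})}$ coefficient vectors, so a union bound allows $\log(1/\sigma)=O(N^{m+1}+\log(1/\epsilon))$. This proves (15).

*Step 2: Inputs.* Let $\lambda_l$, $l\in\mathbb Z$, be independent design parameters, uniform on $[1,2]$. The term $(l,p)$ has *depth* $\tau=Wl-\log|\mu_p|$. Base station $i$ sends
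$$X_i=\frac1{2GJ}\sum_{(l,p)}z_{i,l,p}\,\lambda_l\,2^{-Wl}\mu_p.$$
The sum is over the terms with $p\in\{0,\dots,N-1\}^m$ and $0\le\tau\le n$. There are at most $J$ of them. The digits $z_{i,l,p}$ are independent and uniform on $2^{-b}\{0,\dots,2^b-1\}$, where
$$b=\Big\lfloor N^{-m}\int_\tau^{\tau+W}x_i\Big\rfloor\le N.$$
In particular, $|X_i|\le1$.

For fixed $p$, the depths are spaced by $W$. For $v\le n$, the digits of depth at most $v$ therefore contain at least $\bar x_i(v)-W-J$ bits. Let $\tau^*$ be the least depth at which the digits of $X_i$ and $X_i'$ differ, with $\tau^*=\infty$ if they agree. Then
$$\Pr(\tau^*>v)\le2^{O(\Delta_0)-\bar x_i(v)}.$$

If $\tau^*\le v$, then (15) shows that some $\lambda_l$ has a coefficient of magnitude at least $2^{-v-O(\Delta_0)}$ in $X_i-X_i'$. Over the choice of $\lambda$, the event $|X_i-X_i'|\le2^{-t}$ then has probability at most $2^{v-t+O(\Delta_0)}$. Splitting according to $\lceil\tau^*\rceil$ gives, for integer $t\le n$,
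$$\mathbb E_\lambda\Pr(|X_i-X_i'|\le2^{-t})\le2^{O(\Delta_0)}\sum_{v=0}^t2^{-\bar x_i(v)+v-t}\le2^{O(\Delta_0)-\bar x_i(t)}.\tag{16}$$
The last step uses $x_i\le1$.

*Step 3: Frames.* Multiplication by a cross gain $g_{ji}$ increases one entry of $p$ by one. A term sent at depth $\tau$ thus arrives as a term $(l,p')$ at *height* $u=\log|\mu_{p'}|-Wl=n_{ji}-\tau\le n$. The terms of negative height contribute at most 1 in total.

Every digit arriving in a term at height $u$ has at most
$$b'=\Big\lfloor N^{-m}\int_{u-W}^us_j\Big\rfloor$$
bits. The sum of these digits lies in $2^{-b'}\{0,\dots,G2^{b'}-1\}$. We obtain a frame with one coordinate, of side $G2^{b'}$, for each term with height in $[0,n]$. It has $J_j\le J$.

Put $\bar s_j(v)=\int_0^vs_j=v-\bar y_j(v)$. The number of $\delta\in\mathcal B_j-\mathcal B_j$ supported on heights at most $v$ is at most
$$(2G)^J\,2^{(1+1/N)^m(\bar s_j(v)+W)}\le2^{\bar s_j(v)+O(\Delta_0)}.$$
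If the highest nonzero entry of $\delta$ has height in $(v-1,v]$, then (15) gives $\Pr_\lambda(|\theta_j(\delta)|\le2^u)\le2^{u-v+O(\Delta_0)}$. Since $s_j\le1$, for integer $u\le n$ we obtain
$$\mathbb E_\lambda M_j(2^u)\le2^{O(\Delta_0)}\sum_{v=u}^n2^{\bar s_j(v)+u-v}\le2^{\bar s_j(u)+O(\Delta_0)}.\tag{17}$$
For $u\ge n$, the same bound follows by counting all $\delta$.

Only $O(n)$ inequalities occur in (16) and (17). By Markov's inequality, one choice of $\lambda$ satisfies all of them up to a factor $O(n)$. Passing from integer to real $t$ and $u$ costs a constant factor. This proves (11). ∎

## Appendix E: Proof of Theorem 3(c)

*Step 1: Reduction to boundedly many rate points.* Only the profiles on $[0,n]$ matter. For base station $i$, cut this interval at the points $n_{ji}$ of the users in the other cell. On each piece, replace $x_i$ by the indicator of an initial segment with the same integral.

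This does not decrease $\bar x_i$, and it leaves $\bar x_i$ unchanged at the cuts. For a user $j$ in the other cell and $u\ge0$,
$$\bar y_j(u)=u-\bar x_i(n_{ji})+\bar x_i(n_{ji}-u),$$
so $\bar y_j$ does not decrease either. The profiles are now described by at most $K+2$ segment lengths.

The function $F_A(t)$ is concave in $t$ between $O(1)$ points that do not depend on these lengths. At each such point, it is a concave piecewise linear function of the lengths, with $O(1)$ pieces. Hence $\mathcal R$ is a polytope with $O(1)$ vertices. By time sharing, it suffices to treat each vertex.

*Step 2: Inputs and frames.* Let $I_i$ be the set of integers $t$ for which $[t-2,t]$ lies in one segment of $x_i$. It consists of $O(1)$ runs, separated by unused positions. Put $X_i=\sum_{t\in I_i}z_t2^{-t}$, with independent fair bits $z_t$.

At a user $j$ of the other cell, the bits with $t>n_{ji}$ contribute at most 2. Each remaining run, read as an integer, gives one coordinate of a frame.

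In a nonzero difference of two signals or two frame points, the lower runs together contribute at most half as much as the highest nonzero run. Thus $|\theta_j(\delta)|\le2^u$ forces every run to contribute at most $2^{u+1}$. Counting run by run gives the second bound in (11) with $\Delta=O(1)$. The first bound also holds with $\Delta=O(1)$, because the first $t$ binary digits of $X_i$ contain $\bar x_i(t)-O(1)$ fair bits.

*Step 3: The sum over shells.* The separation of the runs shows that a shell $t<n$ contributes to $\mathbb E_hQ_A$ only under two conditions.

- The index $t$ is within $O(1)$ of the set $\{x_i=1\}$.
- For each $j\in A$, either $n_j-t\le O(1)$, or $n_j-t$ is within $O(1)$ of the set $\{s_j=1\}$.

Apart from $O(1)$ exceptions, such indices lie in $O(1)$ intervals on which
$$F_A'(t)=x_i(t)-\sum_{j\in A:\,n_j>t}\big(1-s_j(n_j-t)\big)=1.$$
The contributing terms of (13) therefore form $O(1)$ geometric series, and
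$$\mathbb E_hQ_A\le O(1)\,2^{-\min_tF_A(t)}.$$
Markov's inequality, a union bound over the vertices and the sets $A$, and Lemma 5 give the gap $O(\log(2/\epsilon))$. ∎

## References

[1] Y. Liu and E. Erkip, "Capacity and rate regions of a class of broadcast interference channels," arXiv:1508.00169.

[2] N. Jindal, S. Vishwanath, and A. Goldsmith, "On the duality of Gaussian multiple-access and broadcast channels," *IEEE Trans. Inf. Theory*, 2004.

[3] H. Weingarten, Y. Steinberg, and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, 2006.

[4] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[5] G. Bresler, A. Parekh, and D. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," *IEEE Trans. Inf. Theory*, 2010.

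[6] H. Joudeh, X. Yi, B. Clerckx, and G. Caire, "On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality," arXiv:1909.12275.

[7] R. Fritschek and G. Wunder, "Upper bounds and duality relations of the linear deterministic sum capacity for cellular systems," arXiv:1408.5057.

[8] A. Raja, V. Prabhakaran, and P. Viswanath, "Reciprocity in linear deterministic networks under linear coding," preprint, 2009.

[9] R. Dougherty and K. Zeger, "Nonreversibility and equivalent constructions of multiple-unicast networks," *IEEE Trans. Inf. Theory*, 2006.

[10] S. Riis, "Reversible and irreversible information networks," *IEEE Trans. Inf. Theory*, 2007.

[11] R. Baber, D. Christofides, A. N. Dang, S. Riis, and E. R. Vaughan, "Graph guessing games and non-Shannon information inequalities," *IEEE Trans. Inf. Theory*, 2017.

[12] A. W. Ingleton, "Representation of matroids," in *Combinatorial Mathematics and Its Applications*, 1971.

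[13] F. Matúš and M. Studený, "Conditional independences among four random variables I," *Combin. Probab. Comput.*, 1995.

[14] T. Chan and A. Grant, "Dualities between entropy functions and network codes," *IEEE Trans. Inf. Theory*, 2008.

[15] T. Kaced, "Information inequalities are not closed under polymatroid duality," *IEEE Trans. Inf. Theory*, 2018.

[16] A. Blasiak, R. Kleinberg, and E. Lubetzky, "Lexicographic products and the power of non-linear network coding," in *Proc. FOCS*, 2011.

[17] S. A. Jafar, "Topological interference management through index coding," *IEEE Trans. Inf. Theory*, 2014.

[18] S. A. Jafar and S. Vishwanath, "Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel," arXiv:0804.4489.

[19] J. Chen, "Multi-layer interference alignment and GDoF of the $K$-user asymmetric interference channel," arXiv:1910.12997.

[20] C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, "On the optimality of treating interference as noise," arXiv:1305.4610.

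[21] R. Fritschek and G. Wunder, "On multiuser gain and the constant-gap sum capacity of the Gaussian interfering multiple access channel," arXiv:1705.04514.

[22] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees of freedom to constant-gap capacity approximations," *IEEE Trans. Inf. Theory*, 2013.

[23] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

[24] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[25] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[26] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, 1968.

[27] M. Gadouleau and S. Riis, "Graph-theoretical constructions for graph entropy and network coding based communications," *IEEE Trans. Inf. Theory*, 2011.

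[28] R. Etkin and E. Ordentlich, "On the degrees-of-freedom of the $K$-user Gaussian interference channel," arXiv:0901.1695.

[29] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
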